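\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\B}{\mathcal{B}_q}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\OB}{\widehat{\mathcal{O}_q(B)}}
\newcommand{\Dh}{\widehat{\mathcal{D}_q}}
\newcommand{\Cl}{\mathscr{C}^\lambda}
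\newcommand{\Ur}{U^{\mathrm{res}}}
\newcommand{\Uf}{U^{\mathrm{fin}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Beilinson-Bernstein for analytic quantum groups]{A short proof of the Beilinson-Bernstein Theorem for analytic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dupr\'e's localisation theorem for coherent twisted $D$-modules on the $p$-adic analytic quantum flag variety. The equivalence of categories follows from Serre's theorems on the special fibre, successive approximation in a three-term complex, and a splitting of Verma modules. No cohomology theory of the quantum flag variety is needed, and no earlier localisation theorem. The hypotheses on $p$ become weaker: the equivalence does not require $p$ to be good, and the ring of global differential operators is the completed central quotient $\widehat{U_q^\lambda}$ for every very good $p$.
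\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}\label{motiv}

Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $L$ of characteristic $0$ and residue field $k$ of characteristic $p>0$, and $q\in 1+\pi R$ has infinite order.

The localisation theorem of Beilinson and Bernstein \cite{BB} has $p$-adic versions, due to Noot-Huyghe \cite{NH} and to Ardakov and Wadsley \cite{AW}. It also has quantum versions, due to Tanisaki \cite{Tan} and to Backelin and Kremnizer \cite{BK}. Dupr\'e \cite{Dup} brought these together. Given a semisimple Lie algebra $\g$ and a weight $\lambda$, he defined a category $\Cl=\mathrm{coh}(\widehat{\D^\lambda_{B_q}(G_q)})$ of coherent $\lambda$-twisted $D$-modules on an analytic quantum flag variety. It has a global section functor $\Gamma$, represented by an object $\widehat{\D_q^\lambda}$. Put $D=\Gamma(\widehat{\D_q^\lambda})$, and let $\widehat{U_q^\lambda}$ be the completed central quotient at $\lambda$ of the ad-finite part of the quantum group.

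\begin{thm}[{\cite[Theorem C]{Dup}}]
Let $p$ be very good for $\g$ and let $\lambda\in T_P^k$ be regular and dominant. Then $\Gamma$ is an equivalence from $\Cl$ to the category of finitely generated $D$-modules, with quasi-inverse $\Loc_\lambda=\widehat{\D_q^\lambda}\otimes_D-$. The algebra $\widehat{U_q^\lambda}$ maps onto $D$, and does so isomorphically if $p$ is prime to the order of the Weyl group.
\end{thm}

The proof in \cite{Dup}, which is the only one we know of, first constructs a cohomology theory. An integral quantum flag variety is shown to be a noncommutative projective scheme, by means of quantum Kempf vanishing. It is covered by Ore localisations, the resulting \v{C}ech complexes are completed, and these are shown to compute $R\Gamma$ in the derived category of a quasi-abelian category. Banach comodules are identified with topologically integrable modules. The equivalence is then deduced from the theorem of Backelin and Kremnizer and a vanishing theorem for the cotangent bundle of the flag variety in good characteristic. Our aim is to give a proof which uses none of this.

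\subsection{General strategy}\label{strategy}

The objects of $\Cl$ are modules over a Noetherian Banach algebra $\Dh$ containing the quantized enveloping algebra $U_q$. For a Verma module $M_\nu$, put $\Pp_\nu=\Dh\otimes_{U_q}M_\nu$. Then $\Gamma=\Hom(\Pp_\lambda,-)$, and we must show that $\Pp_\lambda$ is a projective generator of $\Cl$. There are two steps.

\begin{enumerate}
\item For a dominant integral weight $\mu$, each of $\Pp_\lambda$ and $\Pp_{\lambda+\mu}$ is a direct summand of a finite sum of copies of the other. This is proved before completion. A splitting survives any extension of rings, so no analysis is involved.
\item For a given object or exact sequence, $\Pp_{\lambda+\mu}$ behaves like a projective generator once $\mu$ is large. Modulo $\pi$ we have $q=1$, and this comes from Serre's theorems on ample line bundles. It lifts because the Hochschild complex of the Borel subgroup is the reduction of a complex written directly in terms of the coaction.
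\end{enumerate}

Step (i) transfers the conclusions of step (ii) to $\Pp_\lambda$, and it does not matter that $\mu$ depends on the object. In particular we never need an effective vanishing theorem, or a bound on cohomological dimension.

\subsection{Main results}

We fix a character $\lambda$ of the Cartan part of $U_q$ such that, in the notation of section \ref{Uq},
\begin{equation}\label{integral}
\lambda(K_\mu)\in 1+\pi R\quad(\mu\in P),\qquad \lambda(H_i)\in R\quad(1\leq i\leq n).
\end{equation}
Every element of the group $T_P^k$ of \cite{Dup} satisfies this. The standing assumptions of section \ref{conv}, which are those of \cite{Dup}, remain in force.

\begin{thmx}\label{thmA}
If $\lambda$ is regular and dominant, then $D$ is left Noetherian, and $\Gamma$ and $\Loc_\lambda$ are quasi-inverse equivalences between $\Cl$ and the category of finitely generated $D$-modules.
\end{thmx}

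\begin{thmx}\label{thmB}
If $p$ is very good, there is an isomorphism of Banach algebras $\widehat{U_q^\lambda}\cong D$.
\end{thmx}

Together these contain Theorem \ref{motiv}. They go a little further, since in \cite{Dup} the equivalence needs $p$ to be good and the isomorphism needs $p\nmid|W|$.

\subsection{Relation to earlier work}

The strategy above is that of the affinity criterion of Kashiwara and Rouquier \cite[Theorem 2.9]{KR} for quantizations of complex symplectic manifolds. Step (i) is the key lemma of \cite{BB}, applied to Verma modules rather than to sheaves. Its ingredients in the quantum case appear in \cite{BK}. Frenkel and Gaitsgory \cite[\S1]{FG} prove classical exactness by viewing global sections as homomorphisms from a Verma module. Generators of large twists are lifted from the special fibre in \cite[\S7.2]{Dup}. Our contribution is to carry out the whole argument with modules over the single ring $\Dh$.

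Apart from standard facts on quantum groups, their integral forms and Noetherian Banach algebras, Theorem \ref{thmA} uses only descent and Serre's theorems. Theorem \ref{thmB} is proved by reduction modulo $\pi$, as in \cite{Dup}, and from the same outside results: the work of Joseph and Letzter on the finite part, the quantum and modular Harish-Chandra isomorphisms, and \cite[Proposition 3.4.1]{BMR}. A theorem of Demazure enters only to remove the condition $p\nmid|W|$.

Proposition \ref{modpi}, Lemma \ref{finite} and, for $p\nmid |W|$, Proposition \ref{centre} are essentially statements from \cite[\S3]{Dup}. We prove them here. A grading shortens the arguments, but the calculation with divided powers and the last step of Proposition \ref{centre} follow that paper. For a systematic study of even De Concini-Kac forms and their finite parts, see \cite{LTV}.

\subsection{Structure of the paper}

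Sections 2 and 3 set up the algebras and the category. Theorem \ref{thmA} is proved in Section 4 and Theorem \ref{thmB} in Section 5. The appendix verifies, in characteristic $p$, the usual description of the quantum group at $q=1$.

\subsection{Conventions and notation}\label{conv}

Modules are left modules, comodules are right comodules, and we use Sweedler's notation. For an $R$-module $M$ we put $M_k=M/\pi M$ and write $\widehat{M}$ for the $\pi$-adic completion. A bar denotes reduction modulo $\pi$. A \emph{lattice} in an $L$-Banach space is an open bounded $R$-submodule. Statements are cited by the number of their subsection.

The Lie algebra $\g$ has simple roots $\alpha_1,\ldots,\alpha_n$, fundamental weights $\varpi_i$, Cartan matrix $(a_{ij})$, Weyl group $W$, and root and weight lattices $Q\subseteq P$. Put $\rho=\sum\varpi_i$, $d_i=\langle\alpha_i,\alpha_i\rangle/2\in\{1,2,3\}$ and $q_i=q^{d_i}$. We write $G_k\supset B_k$ for the split simply connected group over $k$ and its positive Borel subgroup, and $\g_k\supset\bo_k\supset\h_k$ for the usual Lie algebras.

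We assume that $q$ has a $d$-th root in $1+\pi R$, where $d$ is minimal with $\langle P,P\rangle\subseteq\frac1d\Z$. Then $\mu\mapsto q^{\langle\mu,-\rangle}$ embeds $P$ in $T_P=\Hom(P,L^\times)$, which we write additively. We also assume that $p>2$, and that $p>3$ if $\g$ has a factor of type $G_2$. Thus $p>d_i$ and $p>-a_{ij}$. The prime $p$ is \emph{very good} if it is good for the root system and does not divide $|P/Q|$.

\section{Preliminaries on quantum groups and their integral forms}

\subsection{The quantized enveloping algebra}\label{Uq}

The $L$-algebra $U_q$ has generators $E_i,F_i$ and $K_\mu$ $(\mu\in P)$. The $K_\mu$ span a copy $U_q^0$ of the group algebra $L[P]$. With $K_i=K_{\alpha_i}$, the remaining relations are the quantum Serre relations and
\begin{gather*}
K_\mu E_iK_{-\mu}=q^{\langle\mu,\alpha_i\rangle}E_i,\qquad K_\mu F_iK_{-\mu}=q^{-\langle\mu,\alpha_i\rangle}F_i,\\
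[E_i,F_j]=\delta_{ij}H_i,\qquad\text{where } H_i=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{gather*}
It is a Hopf algebra, with the $K_\mu$ grouplike, $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$. The adjoint action $\ad(u)x=\sum u_1xS(u_2)$ satisfies
\begin{equation}\label{adj}
\ad(E_i)x=E_ix-K_ixK_i^{-1}E_i,\qquad \ad(F_i)x=(F_ix-xF_i)K_i.
\end{equation}
We grade $U_q$ by the finite group $P/2Q$, putting
\[
\deg E_i=0,\qquad \deg F_i=\alpha_i,\qquad \deg K_\mu=\mu.
\]
The relations are homogeneous, and by \eqref{adj} the adjoint action preserves degrees.

There is an involutive anti-automorphism $\tau$ of $U_q$ which fixes each $K_\mu$ and exchanges $E_i$ with $F_iK_i$. By \eqref{adj},
\begin{equation}\label{tau}
\tau\circ\ad(E_i)=-\ad(F_i)\circ\tau,\qquad\tau\circ\ad(K_\mu)=\ad(K_{-\mu})\circ\tau.
\end{equation}

Let $U_q^{\geq0}$ be generated by the $E_i$ and $K_\mu$. Each $\nu\in T_P$ gives a character of $U_q^{\geq 0}$ killing the $E_i$. It induces the Verma module $M_\nu=U_qv_\nu$, on which the centre $Z(U_q)$ acts by a character $\chi_\nu$. For $\mu\in P^+$, let $V(\mu)$ be the simple module of highest weight $\mu$.

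\begin{definition}[{\cite[\S2.1]{BK}}]
The weight $\lambda$ is \emph{regular and dominant} if
\begin{itemize}
\item[(a)] $\chi_{\lambda+\nu}\neq\chi_\lambda$ for all non-zero $\nu\in Q^+$; and
\item[(b)] $\chi_{\lambda+\gamma}\neq\chi_{\lambda+\mu}$ for all $\mu\in P^+$ and all weights $\gamma\neq\mu$ of $V(\mu)$.
\end{itemize}
\end{definition}

\subsection{Integral forms}\label{forms}

Lusztig's form $\Ur$ is the Hopf $R$-subalgebra of $U_q$ generated by the $K_\mu$ and the divided powers $E_i^{(m)}=E_i^m/[m]_{q_i}!$ and $F_i^{(m)}$. Let $\Ur(\bo)$ be its positive Borel part. Let $\A$ and $\B$ be the Hopf $R$-algebras of matrix coefficients of integrable type $\mathbf 1$ modules, finite free over $R$, for $\Ur$ and $\Ur(\bo)$ respectively. A union of such modules is a comodule over $\A$, respectively $\B$. We use the following basic facts from \cite[\S\S6--8]{Lus} and \cite[\S\S1--3]{APW}.
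\begin{itemize}
\item The $R$-modules $\Ur$, $\A$ and $\B$ are free, and restriction maps $\A$ onto $\B$.
\item Setting $\pi=0$ and $K_\mu=1$ gives surjections of Hopf algebras from $\Ur$ and $\Ur(\bo)$ onto the distribution algebras $\Dist(G_k)$ and $\Dist(B_k)$.
\item Compatibly with the pairings, $(\A)_k=\Of(G_k)$ and $(\B)_k=\Of(B_k)$.
\end{itemize}
Put $\Oq=\A\otimes_RL$ and $\OB=\widehat{\B}\otimes_RL$. Each $\mu\in P$ gives a grouplike element $e^\mu\in\B$.

The De Concini-Kac form $U\subset\Ur$ is the $R$-subalgebra generated by the $E_i$, $F_i$ and $K_\mu$. It is $R$-free, graded and stable under $\tau$. Let $U^+$, $U^-$ and $U^0$ be generated by the $E_i$, by the $F_i$, and by the $K_\mu$ and $H_i$ respectively. Then
\begin{equation}\label{special}
U=U^-\otimes_RU^0\otimes_RU^+,\qquad U/(\pi,K_\mu-1:\mu\in P)=U(\g_k),
\end{equation}
with $E_i,F_i,H_i$ going to the Chevalley generators $e_i,f_i,h_i$. See Appendix \ref{app}.

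\subsection{Reduction modulo $\pi$}\label{modpi}

\begin{prop}
\begin{enumerate}
\item We have $U_k=U(\g_k)\otimes_kk[P/2Q]$. Here $e_i,f_i,h_i$ are the classes of $E_i,F_iK_i,H_iK_i$, and the second factor is spanned by the $K_\mu$.
\item The adjoint action of $\Ur$ preserves $U$. On $U_k$ it comes from the adjoint action of $G_k$ on $U(\g_k)$ and the trivial action on $k[P/2Q]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $q\equiv1\pmod\pi$ and $K_i^2-1=(q_i-q_i^{-1})H_iK_i\in\pi U$. So the class of $K_\mu$ in $U_k$ is a central unit of degree $\mu$, depending only on $\mu+2Q$. Hence $U_k$ is the tensor product of its degree zero part with $k[P/2Q]$. That part is therefore isomorphic to $U_k/(K_\mu-1)=U(\g_k)$.

(ii) We have $\Delta E_i^{(m)}=\sum_{a+b=m}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)}$, and similarly for $F_i^{(m)}$. So the divided powers obey a Leibniz rule over $R$ which reduces to the classical one. It is therefore enough to check both assertions on the generators $x\in\{E_j,F_jK_j,K_\mu\}$.

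For $m<p$ the number $[m]_{q_i}!$ is a unit, and $\ad(E_i)$, $\ad(F_i)$ reduce to $[e_i,-]$, $[f_i,-]$ by \eqref{adj}. For $m\geq p$ the classical divided powers kill $\bar x$. By \eqref{tau}, it remains to show that $\ad(E_i^{(m)})x\in\pi U$ for $m\geq p$.

Induction using \eqref{adj} gives
\[
\ad(E_i^{(m)})(E_i^rK_\mu)=c_m\big(2r+\langle\mu,\alpha_i^\vee\rangle\big)E_i^{r+m}K_\mu,\qquad c_m(b)=\frac{\prod_{j=0}^{m-1}(1-q_i^{b+2j})}{[m]_{q_i}!}.
\]
For $l\in\Z$, the number $c_m(2l)$ is a unit times $(q_i-q_i^{-1})^m{l+m-1\brack m}_{q_i}$, so it lies in $\pi^mR$. For odd $b$ the same holds for $c_m(b)=\lim_{s\to\infty}c_m(b+p^s)$. This deals with $x=K_\mu$ and $x=E_i$.

For $j\neq i$ we have $\ad(E_i)(F_jK_j)=0$, and $\ad(E_i)^{1-a_{ij}}E_j=0$ is the Serre relation. Finally $\ad(E_i)(F_iK_i)=(K_i^2-1)/(q_i-q_i^{-1})$. So by the displayed formula, $\ad(E_i^{(m)})(F_iK_i)$ is a unit times $(q_i-q_i^{-1})^{m-2}E_i^{m-1}K_i^2$. This lies in $\pi U$ because $m\geq3$.
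\end{proof}

\subsection{Quantum differential operators}\label{ringD}

The algebra $\Ur$ acts on $\A$ by $u\cdot a=\sum a_2(u)a_1$. Let $\D=\A\#U$ be the smash product, in which $ua=\sum(u_1\cdot a)u_2$. Put $\D_q=\D\otimes_RL$ and $\Dh=\widehat{\D}\otimes_RL$. The adjoint action of $U_q$ on $\D_q=\Oq\otimes U_q$ is the tensor product of the action on $\Oq$ and the adjoint action on $U_q$.

By Proposition \ref{modpi}, $\ad(\Ur)$ preserves $\D$, and
\[
\D_k=\D(G_k)\otimes_kk[P/2Q],\qquad\text{where }\D(G_k):=\Of(G_k)\#U(\g_k).
\]
The induced action on $\D(G_k)$ is that of $G_k$ by right translation. For the order filtration we have $\gr\D(G_k)=\Of(G_k\times\g_k^*)$, so $\D_k$ is Noetherian. It follows that $\widehat\D$ and $\Dh$ are Noetherian, and that finitely generated $\widehat\D$-modules are $\pi$-adically complete \cite[3.2.2--3.2.3]{Ber}.

A finitely generated $\Dh$-module has a unique Banach module topology, in which the $\widehat\D$-span of a finite generating set is a lattice. Submodules are closed and homomorphisms are continuous \cite[Proposition 2.1]{ST}.

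We will twice use the \emph{tensor identity}. Let $V$ be an $\Oq$-comodule, with coaction $v\mapsto\sum v_0\otimes v_1$, and let $V^{\mathrm{tr}}$ be $V$ with trivial $U_q$-action. Then
\begin{equation}\label{tensor}
t_V:V^{\mathrm{tr}}\otimes\Oq\longrightarrow\Oq\otimes V,\qquad v\otimes a\longmapsto\sum aS^{-1}(v_1)\otimes v_0,
\end{equation}
is an isomorphism of $\Oq$-modules and of $U_q$-modules. Indeed its inverse is $a\otimes v\mapsto\sum v_0\otimes av_1$. This is $U_q$-linear because the coaction $V\to V^{\mathrm{tr}}\otimes\Oq$ and the multiplication of $\Oq$ are.

\section{Analytic quantum $D$-modules}

\subsection{Banach comodules}\label{comod}

Fix an $R$-basis $(b_j)$ of $\B$. For a Banach space $\M$, the completed tensor product $\M\hot\OB$ consists of the sums $y=\sum y_j\otimes b_j$ with $y_j\to0$ in $\M$. If $M\subset \M$ is a lattice, the sums with all $y_j\in M$ form a lattice $M\hot\B$, which is the $\pi$-adic completion of $M\otimes_R\B$. For $u\in U_q^{\geq0}$ put $y(u)=\sum b_j(u)y_j$.

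\begin{lem}
If $y(u)\in M$ for all $u\in\Ur(\bo)$, then $y\in M\hot\B$. If $y(u)=0$ for all such $u$, then $y=0$.
\end{lem}

\begin{proof}
Take $s\geq0$ minimal with $\pi^sy\in M\hot\B$. If $s>0$, then $\pi^sy$ reduces to a non-zero element of $M_k\otimes\Of(B_k)$ which is killed by every distribution. This is impossible, since a function on the integral scheme $B_k$ vanishing to all orders at $1$ is zero. For the second assertion, apply the first to every $\pi^sM$.
\end{proof}

A \emph{Banach comodule} is a Banach space $\M$ with a continuous, coassociative and counital map $\beta:\M\to\M\hot\OB$. It is a $U_q^{\geq0}$-module via $u*x=\beta(x)(u)$. For $\mu\in P$ put
\[
\Gamma_\mu(\M)=\{x\in\M:\beta(x)=x\otimes e^\mu\},\qquad\Gamma=\Gamma_0.
\]

\subsection{The category $\Cl$}\label{cat}

\begin{definition}[{\cite[\S7.3]{Dup}}]
An object of $\Cl$ is a finitely generated $\Dh$-module $\M$ with a Banach comodule structure such that
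\begin{align}
ux&=\sum\lambda(u_2)\,u_1*x,\label{ax1}\\
u*(\xi x)&=\sum\big(\ad(u_1)\xi\big)(u_2*x)\label{ax2}
\end{align}
for all $u\in U_q^{\geq0}$, $\xi\in\D_q$ and $x\in\M$. Morphisms are $\Dh$-linear maps commuting with the coactions.
\end{definition}

In \cite{Dup} these identities are stated for the completed algebras, which is equivalent by continuity. Note that \eqref{ax1} can be rewritten as $u*x=\sum\lambda(Su_2)u_1x$, and that this implies \eqref{ax2}.

Recall that $\Pp_\nu=\Dh\otimes_{U_q}M_\nu$ for $\nu\in T_P$. It is a cyclic $\Dh$-module.

\begin{prop}
\begin{enumerate}
\item $\Cl$ is a full subcategory of the finitely generated $\Dh$-modules, closed under finite sums, kernels and cokernels.
\item For $\M\in\Cl$ and $\mu\in P$ we have $\Gamma_\mu(\M)=\Hom_{\Dh}(\Pp_{\lambda+\mu},\M)$.
\item Every $\M\in\Cl$ has a lattice $M$ which is a finitely generated $\widehat\D$-submodule and satisfies $\beta(M)\subseteq M\hot\B$.
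\end{enumerate}
\end{prop}

\begin{proof}
(i) A $\Dh$-linear map $g$ between objects of $\Cl$ is continuous, and commutes with $*$ by \eqref{ax1}. So $(g\otimes1)\beta(x)-\beta(gx)=0$ by Lemma \ref{comod}. Write $\beta(x)=\sum\beta_j(x)\otimes b_j$. The kernel and image of $g$ are closed and stable under each $\beta_j$, so the kernel and cokernel inherit coactions. Finite sums are clear.

(ii) By Lemma \ref{comod}, $x\in\Gamma_\mu(\M)$ if and only if $u*x=\mu(u)x$ for all $u$. By \eqref{ax1}, this says that $U_q^{\geq0}\subset\Dh$ acts on $x$ through $\lambda+\mu$.

(iii) Let $M_0$ be the $\widehat\D$-span of a finite generating set, and put
\[
M=\{x\in\M: u*x\in M_0\text{ for all }u\in\Ur(\bo)\}.
\]
Then $\beta^{-1}(M_0\hot\B)\subseteq M\subseteq M_0$, so $M$ is a lattice. It is stable under $\Ur(\bo)$, so $\beta(M)\subseteq M\hot\B$ by Lemma \ref{comod}. It is stable under $\D$ by \eqref{ax2}, and hence under $\widehat\D$ since it is closed. It is finitely generated because $\widehat\D$ is Noetherian.
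\end{proof}

\subsection{The object $\widehat{\D_q^\lambda}$}\label{object}

By \eqref{integral} and \eqref{special}, the submodule $M_\lambda^\circ=Uv_\lambda$ of $M_\lambda$ is induced from the character $\lambda:U^0U^+\to R$. Put
\[
\D^\lambda=\D\otimes_UM_\lambda^\circ=\A\otimes_RM_\lambda^\circ,\qquad\widehat{\D_q^\lambda}=\widehat{\D^\lambda}\otimes_RL.
\]
The module $\widehat\D\otimes_\D\D^\lambda$ is cyclic, hence complete, and it agrees with $\D^\lambda$ modulo every power of $\pi$. So it equals $\widehat{\D^\lambda}$, and $\widehat{\D_q^\lambda}=\Pp_\lambda$.

The action $*$ prescribed by \eqref{ax1} is $u*(\xi v_\lambda)=(\ad(u)\xi)v_\lambda$. Thus $\Ur(\bo)$ preserves $M_\lambda^\circ$ and $\D^\lambda$. The weights of $M_\lambda^\circ$ for this action lie in $-Q^+$ and have finite multiplicity. So $M_\lambda^\circ$ and $\D^\lambda$ are $\B$-comodules, and completing the coaction makes $\Pp_\lambda$ an object of $\Cl$.

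We give $D=\Gamma(\Pp_\lambda)$ the product $(\xi v_\lambda)(\xi'v_\lambda)=\xi\xi'v_\lambda$, so that $D=\End(\Pp_\lambda)^{\mathrm{op}}$. Then $\Pp_\lambda$ is a right $D$-module and each $\Gamma(\M)$ is a left $D$-module.

\section{The Beilinson-Bernstein Theorem}

\subsection{Translation}\label{translation}

\begin{lem}
Let $\lambda$ be regular and dominant, let $\mu\in P^+$ and let $r=\dim V(\mu)$. As $\Dh$-modules, $\Pp_{\lambda+\mu}$ is a direct summand of $\Pp_\lambda^{\,r}$, and $\Pp_\lambda$ is a direct summand of $\Pp_{\lambda+\mu}^{\,r}$.
\end{lem}

\begin{proof}
Let $V$ be a finite dimensional $U_q$-module of type $\mathbf 1$. For any $U_q$-module $X$ we have $\D_q\otimes_{U_q}X=\Oq\otimes X$, with $U_q$ acting diagonally. So $t_V\otimes1$ is an isomorphism of $\D_q$-modules $(\D_q\otimes_{U_q}X)^{\dim V}\to\D_q\otimes_{U_q}(V\otimes X)$. Extending to $\Dh$ gives
\begin{equation}\label{induce}
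\Dh\otimes_{U_q}(V\otimes M_\nu)\cong\Pp_\nu^{\,\dim V}.
\end{equation}

The module $V\otimes M_\nu$ is induced from the $U_q^{\geq0}$-module $V\otimes Lv_\nu$. So it has a finite filtration with quotients $M_{\nu+\gamma}$, where $\gamma$ runs over the weights of $V$ with multiplicity. It is the direct sum of its generalised eigenspaces for $Z(U_q)$. Hence a quotient whose central character occurs only once in the filtration is a direct summand.

By condition (b) of Definition \ref{Uq}, this applies to $M_{\lambda+\mu}$ in $V(\mu)\otimes M_\lambda$. In $V(\mu)^*\otimes M_{\lambda+\mu}$, one quotient is $M_\lambda$ and the others are $M_{\lambda+\nu}$ with $0\neq\nu\in Q^+$. So by (a), $M_\lambda$ is a direct summand. Now apply \eqref{induce}.
\end{proof}

\begin{remark}
We only need $\mu=m\rho$ with $m\gg0$, and for these (b) alone suffices. Suppose that $\chi_{\lambda+\mu-\gamma}=\chi_\lambda$ for a weight $\gamma\neq\mu$ of $V(\mu)$. By the Harish-Chandra isomorphism (section \ref{centre}), $\lambda+\rho+\mu-\gamma=w(\lambda+\rho)$ on $2P$ for some $w\neq1$. Then $\chi_{\lambda+\mu}=\chi_{\lambda+w^{-1}\gamma}$, so $\gamma=w\mu$ by (b). Thus $m(\rho-w\rho)=w(\lambda+\rho)-(\lambda+\rho)$ on $2P$, and each $w$ allows at most one $m$.
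\end{remark}

\subsection{Large twists on the special fibre}\label{serre}

\begin{lem}
Let $N$ be a finitely generated $\D(G_k)$-module with a rational $B_k$-action such that $\D(G_k)\otimes N\to N$ is equivariant. Then for $m\gg0$ we have $H^1(B_k,N\otimes k_{-m\rho})=0$, and $N$ is generated by its $B_k$-eigenvectors of weight $m\rho$.
\end{lem}

\begin{proof}
Choose a finite dimensional $B_k$-stable generating subspace $V\subseteq N$. Let $N_j$ be obtained from $V$ by applying the operators of order at most $j$. Then $\gr N$ is a finitely generated $B_k$-equivariant $\Of(G_k\times\g_k^*)$-module. The map
\[
G_k\times\g_k^*\longrightarrow Y:=G_k/B_k\times\g_k^*,\qquad(g,\eta)\longmapsto(gB_k,g\eta),
\]
is a $B_k$-torsor, so $\gr N$ descends to a coherent sheaf $\mathcal F$ on $Y$. Let $\mathcal L$ be the ample line bundle on $G_k/B_k$ attached to $k_{-\rho}$, or its pullback to $Y$. The iterated fibre products of the torsor over $Y$ are the affine schemes $G_k\times\g_k^*\times B_k^{\,j}$, and the descent complex of this cover is the Hochschild complex of $B_k$. Hence
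\[
H^1(B_k,\gr N\otimes k_{-m\rho})=H^1(Y,\mathcal F\otimes\mathcal L^{m}).
\]
Since $Y$ is projective over the affine scheme $\g_k^*$, this vanishes for $m\gg0$ by Serre's theorem \cite[III.5.2]{Har}. For such $m$, induction on $j$ gives $H^1(B_k,N_j\otimes k_{-m\rho})=0$. Passing to the union proves the first assertion.

Likewise $N_0=\Of(G_k)V$ descends to a coherent sheaf on $G_k/B_k$, whose twist by $\mathcal L^m$ is globally generated for $m\gg0$ \cite[II.5.17]{Har}. So $N_0$ is generated over $\Of(G_k)$ by eigenvectors of weight $m\rho$, and these generate $N$.
\end{proof}

\subsection{Large twists of coherent modules}\label{lift}

\begin{prop}
Let $\M\in\Cl$. For $\mu=m\rho$ with $m\gg0$:
\begin{enumerate}
\item $\Gamma_\mu(\M)$ generates $\M$ as a $\Dh$-module; and
\item for every exact sequence $0\to\M\to\M'\to\M''\to0$ in $\Cl$, the map $\Gamma_\mu(\M')\to\Gamma_\mu(\M'')$ is surjective.
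\end{enumerate}
\end{prop}

\begin{proof}
Take a lattice $M$ as in Proposition \ref{cat}(iii). Then $M_k$ is a rational $B_k$-module, and it is finitely generated over $\D(G_k)$ because $\D_k$ is. The action map is $\Dist(B_k)$-linear by \eqref{ax2}, hence $B_k$-equivariant \cite[I.7.16]{JanG}. Choose $m$ as in Lemma \ref{serre} for $N=M_k$.

The formula $\beta_\mu(x)=\beta(x)(1\otimes e^{-\mu})$ defines another coaction. It gives a complex
\begin{gather*}
M\xrightarrow{\ \partial^0\ }M\hot\B\xrightarrow{\ \partial^1\ }M\hot\B\hot\B,\\
\partial^0x=\beta_\mu(x)-x\otimes1,\qquad\partial^1y=(\beta_\mu\otimes1)y-(1\otimes\Delta)y+y\otimes1,
\end{gather*}
of $\pi$-adically complete, torsion-free $R$-modules, with $\ker\partial^0=M\cap\Gamma_\mu(\M)$. Modulo $\pi$ this is the beginning of the Hochschild complex of $M_k\otimes k_{-\mu}$ \cite[I.4.14--4.16]{JanG}, which is exact in the middle by the choice of $m$.

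The complex itself is then exact in the middle. Indeed, if $\partial^1y=0$ we can write $y=\partial^0x_0+\pi y_1$, and $\partial^1y_1=0$ as there is no torsion. Repeating gives $y=\partial^0(\sum_j\pi^jx_j)$.

(i) Suppose that $x\in M$ reduces to an eigenvector of weight $\mu$. Then $\partial^0x=\pi y$ with $\partial^1y=0$. So $y=\partial^0x'$ for some $x'\in M$, and $x-\pi x'\in\Gamma_\mu(\M)$. Thus all such eigenvectors lift to $M\cap\Gamma_\mu(\M)$. They generate $M_k$, so their lifts generate $M$ by Nakayama's lemma.

(ii) Define $\partial^0$ and $\partial^1$ for $\M'$ and $\M''$ by the same formulae. Lift $x''\in\Gamma_\mu(\M'')$ to $x'\in\M'$. The coefficients of $\partial^0x'$ vanish in $\M''$, so $\partial^0x'\in\M\hot\OB$, and it is killed by $\partial^1$. Inverting $\pi$ in our complex, we get $\partial^0x'=\partial^0x$ with $x\in\M$. Then $x'-x\in\Gamma_\mu(\M')$ lifts $x''$.
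\end{proof}

\subsection{The localisation functor}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\M'\to\M''$ be a surjection in $\Cl$, and choose $\mu$ as in Proposition \ref{lift} for its kernel. By Lemma \ref{translation} and Proposition \ref{cat}(ii), the functor $\Gamma$ is a direct summand of $\Gamma_\mu^{\,r}$. So $\Gamma(\M')\to\Gamma(\M'')$ is surjective. Hence $\Gamma$ is exact.

By Proposition \ref{lift}(i), any $\M\in\Cl$ is a quotient of a finite sum of copies of some $\Pp_{\lambda+\mu}$. By Lemma \ref{translation} it is then a quotient of some $\Pp_\lambda^{\,b}$. The kernel lies in $\Cl$ by Proposition \ref{cat}(i), so there is a presentation
\[
\Pp_\lambda^{\,a}\to\Pp_\lambda^{\,b}\to\M\to0.
\]

The rest is formal. If $J\subseteq D$ is a finitely generated left ideal, then $\Gamma(\Pp_\lambda J)=J$ by exactness. As $\Pp_\lambda$ is a Noetherian module, $D$ is left Noetherian. So finitely generated $D$-modules are finitely presented, and $\Loc_\lambda=\Pp_\lambda\otimes_D-$ sends them into $\Cl$. This functor is left adjoint to $\Gamma$. The unit is an isomorphism on $D$ and the counit is an isomorphism on $\Pp_\lambda$. Both functors are right exact, so the presentations show that the unit and counit are always isomorphisms.
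\end{proof}

\section{Global sections of $\widehat{\D_q^\lambda}$}

\subsection{The ad-finite part}\label{finite}

Let $U_q^{\mathrm{fin}}$ be the subalgebra of $U_q$ on which the adjoint action is locally finite. The theorem of Joseph and Letzter \cite[Theorem 4.10]{JL} states that
\begin{equation}\label{JL}
U_q^{\mathrm{fin}}=\bigoplus_{\mu\in P^+}\ad(U_q)K_{-2\mu}.
\end{equation}
A proof for any $q$ which is not a root of unity is in \cite[Chapter 3]{VY}. Put $\Uf=U\cap U_q^{\mathrm{fin}}$. It is stable under $\ad(\Ur)$, and under $\tau$ by \eqref{tau}. It contains the centre $Z(U)=U\cap Z(U_q)$, whose elements are ad-invariant. By definition,
\[
U^\lambda=\Uf/\big(z-\chi_\lambda(z):z\in Z(U)\big),\qquad\widehat{U_q^\lambda}=\widehat{U^\lambda}\otimes_RL.
\]

\begin{lem}
We have $\Uf_k=U(\g_k)\otimes_kk[2P/2Q]$ inside $U_k$.
\end{lem}

\begin{proof}
As $U/\Uf$ is torsion-free, $\Uf_k$ embeds in $U_k$. By \eqref{JL} its degrees lie in $2P/2Q$, which gives one inclusion. Conversely, $\Uf$ contains $K_{-2\varpi_i}$, the element
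\[
E_iK_{-2\varpi_i}=(1-q_i^{-2})^{-1}\ad(E_i)K_{-2\varpi_i},
\]
and its image $K_{-2\varpi_i}F_iK_i$ under $\tau$. These generate the right hand side, since $2P/2Q$ is finite.
\end{proof}

\subsection{The centre}\label{centre}

Let $\varphi:U_q\to U_q^0$ be the projection along $\sum_i(F_iU_q+U_qE_i)$, followed by the shift $K_\mu\mapsto q^{-\langle\rho,\mu\rangle}K_\mu$. Let $\psi:U(\g_k)\to\Sym(\h_k)$ be the analogous projection, followed by $h_i\mapsto h_i-1$. Let $W$ act on $U_q^0$ by $wK_\mu=K_{w\mu}$, and write $\Alt=\sum_{w\in W}(-1)^{\ell(w)}w$. We use three known results.
\begin{itemize}
\item The map $\varphi$ restricts to an isomorphism $Z(U_q)\to L[2P]^W$. See \cite[6.25--6.26]{JanQ} and \cite[Chapter 3]{VY}.
\item For very good $p$, the map $\psi$ restricts to an isomorphism $U(\g_k)^{G_k}\to\Sym(\h_k)^W$ \cite[Theorem 9.3]{JanP}.
\item For very good $p$, there is $a\in\Sym(Q\otimes k)$ with $\Alt(a)=\prod_{\alpha>0}\alpha$. Indeed $Q\otimes k=P\otimes k$, and this is the statement that $p$ does not divide the torsion index \cite{Dem}. When $p\nmid|W|$ one can simply take $a=|W|^{-1}\prod_{\alpha>0}\alpha$.
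\end{itemize}
Since $\varphi\circ\tau=\varphi$, the first of these shows that $\tau$ fixes $Z(U_q)$ pointwise.

\begin{prop}
If $p$ is very good, the image of $Z(U)$ in $U_k$ is
\[
\mathfrak Z:=U(\g_k)^{G_k}\otimes_kk[2P/2Q].
\]
\end{prop}

\begin{proof}
The image lies in $\mathfrak Z$ by Proposition \ref{modpi}(ii) and Lemma \ref{finite}. Let $C=U^0\cap L[2P]$ be the part of $U^0$ with degrees in $2P/2Q$. It is generated by the $K_{2\mu}$ and the $H_iK_i$, and it is an $R$-module summand of $U$. So $C_k=\Sym(\h_k)\otimes k[2P/2Q]$.

For $\nu\in Q$ put $x_\nu=(K_{2\nu}-1)/(q-q^{-1})$. Then
\[
x_{\alpha_i}=[d_i]_qH_iK_i,\qquad x_{\nu+\nu'}=x_\nu+K_{2\nu}x_{\nu'},\qquad wx_\nu=x_{w\nu}.
\]
So all $x_\nu$ lie in $C$, and $\nu\mapsto\bar x_\nu$ is the usual $W$-equivariant isomorphism $Q\otimes k\to\h_k$, $\alpha_i\mapsto d_ih_i$. Hence $W$ preserves $C$. It acts on $C_k$ in the usual way on the first factor, and trivially on the second because $w\mu-\mu\in Q$ for $\mu\in P$.

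The shift in $\varphi$ sends $H_iK_i$ to $q_i^{-2}H_iK_i-q_i^{-1}$. So $\varphi(U)\subseteq U^0$ and $\bar\varphi=\psi\otimes1$. In particular $\bar\varphi:\mathfrak Z\to(C_k)^W$ is bijective.

We next show that $C^W\to(C_k)^W$ is surjective. The element $\delta=K_{-2\rho}\prod_{\alpha>0}x_\alpha$ of $C$ is a non-zero scalar multiple of the Weyl denominator of $L[2P]$. So for $b\in C$ we have $\Alt(b)/\delta\in L[2P]^W$ \cite[VI.3.3, Proposition 2]{Bou}. This quotient lies in $C$, because $\bar\delta$ is not a zero divisor in $C_k$. Given $c\in(C_k)^W$, choose $b$ lifting $K_{-2\rho}\,ac$, where $a$ is viewed in $\Sym(\h_k)$. Then $\Alt(\bar b)=\bar\delta c$, so $\Alt(b)/\delta\in C^W$ lifts $c$.

Finally let $y\in\mathfrak Z$. Lift $\bar\varphi(y)$ to $C^W$, and write the lift as $\varphi(z)$ with $z\in Z(U_q)$. Take $s\geq0$ minimal with $\pi^sz\in U$. If $s>0$, then $\pi^sz$ reduces to a non-zero element of $\mathfrak Z$ killed by $\bar\varphi$, which is impossible. So $z\in Z(U)$, and $\bar\varphi(\bar z)=\bar\varphi(y)$ gives $\bar z=y$.
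\end{proof}

\subsection{Computation of global sections}\label{global}

Define $\bar\lambda\in\h_k^*$ by $\bar\lambda(h_i)=\overline{\lambda(H_i)}$. By \eqref{integral}, the $K_\mu$ act trivially on $(M_\lambda^\circ)_k$, which is therefore the Verma module $U(\g_k)\otimes_{U(\bo_k)}k_{\bar\lambda}$. The algebra $U(\g_k)^{G_k}$ acts on it by a character $\chi_{\bar\lambda}$. Moreover
\[
\D_k^\lambda=\D(G_k)\Big/\sum_{x\in\bo_k}\D(G_k)(x-\bar\lambda(x)),
\]
so $(\D_k^\lambda)^{B_k}$ is the ring of global twisted crystalline differential operators on $G_k/B_k$. This ring is known.

\begin{thm}[{\cite[Proposition 3.4.1]{BMR}}]
If $p$ is very good, then the map $x\mapsto\big(g\mapsto(\Ad(g^{-1})x)\bar v_\lambda\big)$ induces a bijection
\[
U(\g_k)/(\ker\chi_{\bar\lambda})\longrightarrow(\D_k^\lambda)^{B_k}.
\]
\end{thm}

Our map is the action of $U(\g_k)$ by left translation used in \cite{BMR}, preceded by the antipode. The field there is algebraically closed, but bijectivity can be checked after extending $k$.

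\begin{proof}[Proof of Theorem \ref{thmB}]
Since $U$ is $R$-free, it meets each finite dimensional $\ad(U_q)$-submodule of $U_q$ in a finite free, integrable $\Ur$-module. So $\Uf$ is an $\A$-comodule algebra. As in \cite{BK}, define
\[
\sigma:\Uf\to\D,\qquad\sigma(x)=\sum S^{-1}(x_1)\,x_0,
\]
where $x\mapsto\sum x_0\otimes x_1$ is the coaction. By \eqref{tensor}, $\sigma(x)$ is ad-invariant, so it commutes with $U_q$. Therefore
\[
\sigma(xy)=\sum S^{-1}(y_1)\,\sigma(x)\,y_0=\sigma(y)\sigma(x).
\]
Also $\sigma(z)=z$ for $z\in Z(U)$. Hence $x\mapsto\sigma(x)v_\lambda$ induces an anti-homomorphism
\[
\theta:U^\lambda\longrightarrow D^\circ:=D\cap\widehat{\D^\lambda}.
\]
The submodule $D^\circ$ of $\widehat{\D^\lambda}$ is closed, with torsion-free quotient. So it is $\pi$-adically complete, and $D_k^\circ$ embeds in $(\D_k^\lambda)^{B_k}$.

By Lemma \ref{finite} and Proposition \ref{centre}, $U_k^\lambda$ is obtained from $U(\g_k)\otimes k[2P/2Q]$ by equating each element of $\mathfrak Z$ with the scalar by which it acts on $(M_\lambda^\circ)_k$. Thus $U_k^\lambda=U(\g_k)/(\ker\chi_{\bar\lambda})$. By Proposition \ref{modpi}(ii), the composite
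\[
U_k^\lambda\xrightarrow{\ \bar\theta\ }D_k^\circ\hookrightarrow(\D_k^\lambda)^{B_k}
\]
is the bijection of Theorem \ref{global}. Hence $\bar\theta$ is bijective.

By completeness, $\widehat\theta:\widehat{U^\lambda}\to D^\circ$ is surjective. Since $D^\circ$ is torsion-free and $\bar\theta$ is injective, its kernel $J$ satisfies $J=\pi J$, and so $J=0$. Inverting $\pi$ gives an isomorphism $\widehat{U_q^\lambda}\cong D^{\mathrm{op}}=\End(\Pp_\lambda)$, whose underlying map is the one in \cite{Dup}. Finally, $\tau$ preserves $\Uf$ and fixes $Z(U)$, so it induces an anti-automorphism of $\widehat{U_q^\lambda}$. Composing with it gives $\widehat{U_q^\lambda}\cong D$.
\end{proof}

\appendix

\section{The De Concini-Kac form at $q=1$}\label{app}

The statements \eqref{special} are standard in characteristic zero, see \cite[\S9.2]{CP}. We check them under our assumptions on $p$.

For $\nu\in Q$, the automorphism $K_\mu\mapsto q^{\langle\mu,\nu\rangle}K_\mu$ sends $H_i$ to $q_i^{-c}H_i+[c]_{q_i}K_i$, where $c=\langle\nu,\alpha_i^\vee\rangle$. So it preserves $U^0$, and the defining relations give $U=U^-U^0U^+$. The multiplication map from $U^-\otimes U^0\otimes U^+$ is injective, because its source is torsion-free and it is injective over $L$.

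Let $\bar U$ and $\bar U^0$ be the quotients of $U$ and $U^0$ by $\pi$ and the $K_\mu-1$. As the $K_\mu$ are central modulo $\pi$, we get $\bar U=U_k^-\otimes\bar U^0\otimes U_k^+$. The weight spaces of $U^\pm$ are finite free over $R$. So by the PBW theorem over $L$, the algebras $U_k^\pm$ and $U(\n_k^\pm)$ have the same weight multiplicities.

The algebra $\bar U^0$ is a polynomial ring in the $H_i$. To see that they are independent, take any integers $c_1,\ldots,c_n$ of an algebraic closure of $L$. The principal units of that field form a divisible group, so some homomorphism from $P$ to this group sends each $2\alpha_i$ to $1+(q_i-q_i^{-1})c_i$. It induces a character of $\bar U^0$ with $H_i\mapsto\bar c_i$, and the $\bar c_i$ are arbitrary in an algebraic closure of $k$.

We now argue as for Serre's presentation \cite[18.3]{Hum}. Let $\g'\subset\bar U$ be the Lie algebra generated by the $E_i$ and $F_i$. It is spanned by the $H_i$, the Lie words in the $E_i$, and the Lie words in the $F_i$. Lusztig's automorphisms $T_i^{\pm1}$ \cite[8.14]{JanQ} involve only divided powers of order at most $-a_{ij}<p$, so they preserve $U$. In $\bar U$ they send the generators to multiples of Lie words, so they preserve $\g'$.

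Hence the weight multiplicities of the $Q$-graded space $\g'$ are $W$-invariant, and its weights lie in $Q^+\cup-Q^+$. Each non-zero weight is therefore conjugate to some $m\alpha_i$ with $m\geq1$. That weight space is $kE_i$ if $m=1$ and is zero otherwise. So $\dim\g'\leq\dim\g_k$.

The map $\bar U\to\Dist(G_k)$ sends $\g'$ onto $\g_k$, because the non-zero structure constants $N_{\alpha,\beta}$ of a Chevalley basis are units in $k$. Thus $\g'\cong\g_k$. The resulting map $U(\g_k)\to\bar U$ is the tensor product of the surjections $U(\n_k^\pm)\to U_k^\pm$ and $\Sym(\h_k)\to\bar U^0$. By the above, each of these is bijective. This proves \eqref{special}.

\end{document}
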